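\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\DeclareMathOperator*{\Sup}{Sup}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}:}}

\begin{document}
\title{The optimal $A_p$ exponent in Cairoli's maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal power of the $A_p$ characteristic in the weighted form of Cairoli's maximal inequality, over all products of two atomic filtrations. It equals $\frac{3p-1}{2p(p-1)}$, which lies strictly between Buckley's exponent and the exponent given by iteration. We also find the optimal $A_1$ exponent, and show that the Fefferman--Stein inequality fails in this generality.
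\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The sharp weighted bound for Doob's maximal operator does not depend on the filtration. This article solves the corresponding problem for two-parameter martingales, where the answer turns out to be a new exponent. We first describe what is known in one and in two parameters.

\subsection{Weighted maximal inequalities in one parameter}
An \emph{atomic filtration} on a measure space $X$ is a sequence of countable partitions of $X$ into sets of finite positive measure, each refining the previous one. We call these sets \emph{intervals}. The dyadic cubes of $\mathbb R^d$, with any Radon measure, are the basic example. No relation is assumed between the measures of an interval and of its parent.

Write $|I|$ for the measure of $I$ and $f_I$ for the average of $f$ on $I$, and let $Mf(x)=\sup_{I\ni x}|f|_I$. For $1<p<\infty$, a weight $w$ and $\sigma=w^{-1/(p-1)}$, put
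\begin{equation}\label{eq:char}
[w]_{A_p}=\sup_I w_I\,\sigma_I^{p-1},\qquad [w]_{A_1}=\Big\|\frac{Mw}{w}\Big\|_\infty,\qquad
[\sigma]_{A_\infty}=\sup_I\frac1{\sigma(I)}\int_I M(\sigma\one_I).
\end{equation}

\begin{theorem}[Buckley \cite{Buckley}; for filtrations, \cite{Lerner08,TT}]\label{thm:Buckley}
For every atomic filtration, $\|M\|_{L^p(w)}\le C_p[w]_{A_p}^{1/(p-1)}$. The exponent cannot be lowered.
\end{theorem}

The refined bound $C_p([w]_{A_p}[\sigma]_{A_\infty})^{1/p}$ of Hyt\"onen and P\'erez \cite{HP} is equally universal; see \cite{GL}. So is the inequality $\int (Mf)^pv\le C_p\int|f|^pMv$ of Fefferman and Stein \cite{FS}, which gives $\|M\|_{L^p(w)}\le C_p[w]_{A_1}^{1/p}$.

\subsection{Cairoli's maximal operator}
Now let $X$ and $Y$ both carry atomic filtrations, and give $X\times Y$ the product measure. A \emph{rectangle} is a product $R=I\times J$ of two intervals. From now on
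\[
Mf(z)=\sup_{R\ni z}|f|_R,
\]
and the characteristics \eqref{eq:char} are taken over rectangles. Cairoli's inequality \cite{Cairoli} states that $\|M\|_{L^s}\le (s')^2$ for $s>1$. Two applications of Theorem \ref{thm:Buckley} give $\|M\|_{L^p(w)}\le C_p[w]_{A_p}^{2/(p-1)}$. Hence the least exponent $\alpha(p)$ that is valid for all pairs of filtrations, understood as an infimum, satisfies
\begin{equation}\label{eq:gap}
\frac1{p-1}\le\alpha(p)\le\frac2{p-1}.
\end{equation}

The one-parameter proofs break down here. Maximal operators with respect to non-product measures are in general unbounded, and $M$ has no $(1,1)$ sparse bound \cite{BCOR}. Even for the strong maximal operator $M_{\mathrm s}$, defined by axis-parallel rectangles and Lebesgue measure in the plane, the first progress is very recent.

\begin{theorem}[Lerner \cite{Lerner26}]
There are rectangular $A_2$ weights of arbitrarily large characteristic with $\|M_{\mathrm s}\|_{L^2(w)}\ge c[w]_{A_2}\sqrt{\log [w]_{A_2}}$.
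\end{theorem}

\begin{theorem}[Ombrosi--Rey \cite{OR}]\label{thm:OR}
For every rectangular $A_2$ weight, $\|M_{\mathrm s}\|_{L^2(w)}\le C[w]_{A_2}^{7/4}$.
\end{theorem}

The paper \cite{OR} treats other values of $p$ as well. Its strong type bounds use the reverse H\"older inequality, which is not available for general filtrations. To our knowledge, neither side of \eqref{eq:gap} had been improved.

\subsection{Main results}
We prove that
\[
\alpha(p)=\frac{3}{2p}+\frac1{p(p-1)}=\frac{3p-1}{2p(p-1)}\qquad(1<p<\infty).
\]
In particular $\alpha(2)=5/4$. The upper bound holds in a mixed form.

\begin{theorem}\label{thm:upper}
Let $1<p<\infty$. For every pair of atomic filtrations and every $w\in A_p$,
\begin{align*}
\|M\|_{L^p(w)}&\le C_p\,[w]_{A_p}^{\frac3{2p}}\,[\sigma]_{A_\infty}^{\frac1p}\log^{18}(e[w]_{A_p})\\
&\le C_p'\,[w]_{A_p}^{\frac{3p-1}{2p(p-1)}}\log^{18}(e[w]_{A_p}).
\end{align*}
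If $w\in A_1$, then $\|M\|_{L^p(w)}\le C_p[w]_{A_1}^{3/(2p)}\log^{20}(e[w]_{A_1})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1<p<\infty$, and let $A$ be sufficiently large. Each of the following holds for the dyadic rectangles of $[0,1)^2$ with a suitable product measure. Each also holds for the products of dyadic cubes in $[0,1)^d\times[0,1)^d$ with Lebesgue measure, when $d$ is large in terms of $A$ and $p$.
\begin{enumerate}[\rm(a)]
\item There is $w$ with $[w]_{A_p}\le A$ and $\|M\|_{L^p(w)}\ge c_pA^{\frac{3p-1}{2p(p-1)}}(\log A)^{-2/p}$.
\item There is $w$ with $[w]_{A_1}\le A$ and $\|M\|_{L^p(w)\to L^{p,\infty}(w)}\ge c_pA^{3/(2p)}$.
\item There are $v\ge0$ and $f$ with $v(\{Mf\ge1/4\})\ge A\int|f|^pMv>0$.
\end{enumerate}
\end{theorem}

Thus Buckley's exponent fails in two parameters, by a power and for every $p$, and the Fefferman--Stein inequality fails with it. Since $M_{\mathrm s}$ is dominated by finitely many dyadic operators, Theorem \ref{thm:upper} also applies to it.

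\begin{corollary}
The bounds of Theorem \ref{thm:upper} hold for $M_{\mathrm s}$. In particular, the exponent $7/4$ in Theorem \ref{thm:OR} can be replaced by any number larger than $5/4$.
\end{corollary}

\begin{remark}
We do not determine the power of the logarithm, nor the exponent in three or more parameters. Our examples need intervals that are far smaller than their parents, so they give no lower bound for $M_{\mathrm s}$ itself.
\end{remark}

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} reduces the problem to finite depth and collects the one-parameter tools.
\item Section \ref{sec:overlap} bounds the overlap of a sparse family of rectangles at $\sigma$-typical points. This is where a single factor $[\sigma]_{A_\infty}$ enters, in place of one for each variable.
\item Section \ref{sec:square} estimates an expression that is a square function in one variable and a maximal function in the other.
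\item Section \ref{sec:upper} controls the level sets of $M$ by such expressions, and proves Theorem \ref{thm:upper}. The loss is $\kappa+[w]_{A_p}/\kappa$ with $\kappa$ free, which explains the extra half power.
\item Section \ref{sec:lower} proves Theorem \ref{thm:lower}, starting from a form of Carleson's counterexample \cite{Carleson,Tao}.
\end{itemize}

\noindent\textbf{Notation:} Constants denoted by $C$, and those implicit in $\lesssim$ and $\sim$, depend only on $p$. We write $v(E)=\int_Ev$ and $t_+=\max\{t,0\}$. The variables $t$ and $\lambda$ run over $2^{\mathbb Z}$ whenever they index a sum. A supremum over the empty set is $0$.

\section{Preliminaries and basic results}\label{sec:prelim}
Fix $p$ and $w$, and put
\[
A=[w]_{A_p},\qquad B=[\sigma]_{A_\infty},\qquad \ell=4+\frac2{p-1}+\log A .
\]
We have to estimate $\|M(h\sigma)\|_{L^p(w)}$ by $\|h\|_{L^p(\sigma)}$ for $h\ge0$. By monotone convergence we may keep only the generations $0,\dots,N$, and we may assume that $X$ and $Y$ are single intervals of generation $0$. On each rectangle of generation $(N,N)$, replace $w$ and $\sigma$ by their averages and $h$ by its $\sigma$-average. This changes neither $w_R$, $\sigma_R$, $(h\sigma)_R$ nor $\|M(h\sigma)\|_{L^p(w)}$, and does not increase $\|h\|_{L^p(\sigma)}$. We may therefore work under the following convention.

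\begin{convention}
In Sections \ref{sec:prelim}--\ref{sec:upper} the intervals of each factor are the vertices of a rooted tree of depth $N$, whose leaves are the points. Inclusion of intervals means descent in the tree. A symbol $I'$ or $J'$ denotes an interval other than the root, and $I$ or $J$ then denotes its parent. We write $f_{I,J}=f_{I\times J}$, also when $I$ or $J$ is a point. For all rectangles $R$,
\begin{equation}\label{eq:standing}
1\le w_R\,\sigma_R^{p-1}\le A,\qquad \int_RM(\sigma\one_R)\le B\sigma(R).
\end{equation}
\end{convention}

We call $v>0$ \emph{tame} if $v_R\le e^{C\ell}\exp((\log v)_R)$ for all $R$. By \eqref{eq:standing} and Jensen's inequality $w$ and $\sigma$ are tame, with constants $A$ and $A^{1/(p-1)}$. If $v$ is tame, the functions $v_{\cdot,J}$ on $X$ and $v_{I,\cdot}$ on $Y$ satisfy the same inequality on intervals.

Numbers $c_R\ge0$ are \emph{$K$-Carleson} if $\sum_{R\subset G}c_R|R|\le K|G|$ for every set $G$. Integration over level sets then gives
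\begin{equation}\label{eq:embedding}
\sum_Rc_Ra_R|R|\le K\int\sup_{R\ni z}a_R\,dz\qquad(a_R\ge0).
\end{equation}
A family is $K$-Carleson if its indicator is. The same terms are used on one tree, where it suffices to test on intervals. By Fubini's theorem, the product of a $K_1$-Carleson and a $K_2$-Carleson family of intervals is $K_1K_2$-Carleson.

\subsection{Weights on one tree}
Let $\varphi(r)=r-1-\log r$. Note that $\varphi(r)\gtrsim\big(\frac{r-1}{r+1}\big)^2$, and that $\varphi(r)\gtrsim r$ for $r\ge2$. Part (a) below is a form of the summation condition of Fefferman, Kenig and Pipher \cite{FKP}.

\begin{lemma}\label{lem:tree}
Let $K\ge1$, and let $v>0$ on $X$ satisfy $v_I\le e^K\exp((\log v)_I)$ for all $I$.
\begin{enumerate}[\rm(a)]
\item $\sum_{I'\subsetneq I_0}|I'|\varphi(v_{I'}/v_I)\le K|I_0|$ for every $I_0$.
\item There is a $CK$-Carleson family $\mathcal M(v)$ such that, whenever $I_2\subset I_1$ and $v_{I_2}/v_{I_1}\notin[\frac14,4]$, some $I\in\mathcal M(v)$ satisfies $I_2\subset I\subsetneq I_1$.
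\item For $a_I\ge0$,
\[
\sum_\lambda\int\sup\{a_I:x\in I,\ \lambda/2<v_I\le2\lambda\}\,dx\lesssim K\int\sup_{I\ni x}a_I\,dx.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $I$ is partitioned into intervals $I_i$, then
\begin{equation}\label{eq:tele}
\sum_i|I_i|\varphi(v_{I_i}/v_I)=|I|\log v_I-\sum_i|I_i|\log v_{I_i}.
\end{equation}
Telescoping down to the leaves gives (a).

For (b), put the root in $\mathcal M(v)$. With each member $S$, include the maximal $I\subset S$ with $v_I/v_S\notin[\frac12,2]$. Apply \eqref{eq:tele} to the partition of $S$ into these intervals and the remaining leaves, and telescope. As $\varphi\gtrsim1$ outside $[\frac12,2]$, this gives the Carleson bound. The other assertion is immediate.

By (b), the values $v_I$ with $x\in I\subset I_0$ meet at most $C+C\#\{I\in\mathcal M(v):x\in I\subset I_0\}$ of the ranges $(\lambda/2,2\lambda]$. The mean of this number over $I_0$ is $O(K)$. Applying this to the maximal intervals $I_0$ with $a_{I_0}>s$, and integrating in $s$, gives (c).
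\end{proof}

\subsection{A martingale lemma}
Let $v>0$ be integrable on $X$, and let $\mathcal K$ be a family of intervals. For each $I\in\mathcal K$ that is not a leaf, let numbers $m_{I'}$ be attached to its children, with $\sum|I'|m_{I'}=0$. Put
\[
\mathcal K_t=\{I\in\mathcal K:t<v_I\le2t\},\qquad v^*(x)=\sup_{x\in I\in\mathcal K}v_I,\qquad \psi(s)=\min\{s^2,|s|\}.
\]
Let $\mathfrak n(x)$ be the number of $t\in2^{\mathbb Z}$ for which $x$ lies in a member of $\mathcal K_t$.

A \emph{step} of $x$ is a pair $(I,I')$ with $x\in I'$ and $I\in\mathcal K$. It is \emph{exceptional} if $I$ is the smallest member of some $\mathcal K_t$ containing $x$. There are at most $\mathfrak n(x)$ exceptional steps. Let $O(x)$ be the largest absolute value of a sum of $m_{I'}$ over the non-exceptional steps of $x$ in a range of consecutive generations.

\begin{lemma}\label{lem:mart}
For every $\kappa\ge1$,
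\[
\int\mathfrak n\,v\lesssim\int v^*,\qquad
\int O\,v\lesssim\frac1\kappa\int v^*+\kappa\sum_{I':\,I\in\mathcal K}|I'|\,v_I\,\psi(m_{I'}).
\]
\end{lemma}
\begin{proof}
A union $G$ of members of $\mathcal K_t$ satisfies $v(G)\le2t|G|$. Let $U_t=\bigcup\mathcal K_t$. Then $\sum_tt|U_t|\lesssim\int v^*$, which gives the first bound.

Let $Z^t$ be the martingale starting at $0$ whose differences are the $m_{I'}$ with $I\in\mathcal K_t$. Put $O_t(x)=\sup_{x\in I\in\mathcal K_t}|Z^t_I|$. Each non-exceptional step with parent in $\mathcal K_t$ is followed by a further member of $\mathcal K_t$ containing $x$. Hence $O\le2\sum_tO_t$. The level sets of $O_t$ are unions of members of $\mathcal K_t$, so Davis's inequality \cite{Davis} gives
\[
\int O_tv\le2t\int O_t\lesssim t\int_{U_t}\Big(\sum_{I'\ni x,\ I\in\mathcal K_t}m_{I'}^2\Big)^{1/2}dx.
\]
Now use $(\sum m^2)^{1/2}\le\kappa^{-1}+2\kappa\sum\psi(m)$ and sum over $t$.
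\end{proof}

\subsection{Polynomial bounds}
Let $M^\sigma h(z)=\sup_{R\ni z}(|h|\sigma)_R/\sigma_R$. Part (a) of the next lemma is a quantitative form of a theorem of R.~Fefferman \cite{RF}.

\begin{lemma}\label{lem:crude}
The following hold.
\begin{enumerate}[\rm(a)]
\item $\|M^\sigma\|_{L^s(\sigma)}\le(s')^2e^{C\ell}$ for $1<s<\infty$.
\item $\|M(h\sigma)\|_{L^p(w)}\le e^{C\ell}\|h\|_{L^p(\sigma)}$.
\item $\int\sup_{z\in R\subset G}\sigma_R\,dz\le16A^{1/(p-1)}\sigma(G)$ for every set $G$. Moreover $B\le16A^{1/(p-1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_i$ and $M_i^\sigma$ be the one-parameter operators in the $i$-th variable. For $h\ge0$ put $H=M_2^\sigma h$ and $G=M_1^\sigma H$. By Doob's inequality, $\|G\|_{L^s(\sigma)}\le(s')^2\|h\|_{L^s(\sigma)}$. Tameness gives
\[
(h\sigma)_{x,J}\le\sigma_{x,J}\inf_JH(x,\cdot)\le e^{C\ell}\exp((\log\sigma H)_{x,J}).
\]
Average over $x\in I$ and use H\"older's inequality. For any $x_0\in I$ we have $(\sigma H)_{I,y}\le\sigma_{I,y}G(x_0,y)$, so
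\[
(h\sigma)_{I,J}\le e^{C\ell}\exp\big((\log(\sigma H)_{I,\cdot})_J\big)\le e^{C\ell}\sigma_{I,J}\exp((\log G)_{x_0,J}).
\]
Thus $M^\sigma h\le e^{C\ell}(M_2(G^{s/p'}))^{p'/s}$. Since $[\sigma]_{A_{p'}}\le A^{1/(p-1)}$, Theorem \ref{thm:Buckley} yields (a).

Part (b) follows from $M\le M_1M_2$, Theorem \ref{thm:Buckley} and $w\sigma^p\le A\sigma$. For (c), use $\sigma_R\le A^{1/(p-1)}((\sqrt\sigma)_R)^2$ and Cairoli's inequality on $L^2$. This argument is also valid before the reduction to finite depth, and so bounds $B$.
\end{proof}

\section{Overlap of sparse families}\label{sec:overlap}
A family $\mathcal S$ of rectangles is \emph{sparse} if there are disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge|R|/2$. Such a family is $2$-Carleson.

\begin{proposition}\label{prop:overlap}
Let $\mathcal S$ be a finite sparse family and let $L\ge\ell$. There is $g\ge0$ such that
\[
\sum_{R\in\mathcal S}\one_R\le CBL^{11}+g,\qquad\int g\,\sigma\lesssim e^{-L}\sum_{R\in\mathcal S}\sigma(R).
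\]
\end{proposition}
\begin{proof}
Let $n=\lceil L\rceil$. For $z=(x,y)$, let $\sigma^{k,l}$ be the average of $\sigma$ on the rectangle of generation $(k,l)$ containing $z$.

Take $R=I\times J\in\mathcal S$, of generation $(k,l)$, and $z\in R$. Let $k^+$ be the least $k'>k$ with $\sigma^{k',l}>e^L\sigma^{k,l}$, and put $\bar k=\min\{k^+,N\}$. Let $l^+$ be the least $l'>l$ with $\sigma^{\bar k,l'}>e^L\sigma^{\bar k,l}$. In both cases the value is $N+1$ if there is no such index. We call the integer ranges $[k,k^+)$ and $[l,l^+)$ the \emph{horizontal} and \emph{vertical windows} of $R$ at $z$. Let $Q\ni z$ be the rectangle of generation $(k^+-1,l^+-1)$.

We need three counting functions of $(R,z)$.
\begin{itemize}
\item $n_1$ counts the members of $\{I\}\cup\mathcal M(\sigma_{\cdot,J})$ that contain $x$ and lie in $I$.
\item $n_2$ counts the members of $\{J\}\cup\mathcal M(\sigma_{I,\cdot})$ that contain $y$ and lie in $J$.
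\item $n_3$ is defined like $n_2$, with $\sigma_{x,\cdot}$ in place of $\sigma_{I,\cdot}$.
\end{itemize}
Put $\Theta=CBL^4$. With sufficiently large constants $C$, we call $R$ \emph{good at $z$} if the following hold.
\begin{enumerate}
\item[(G1)] At most $CL^2$ rectangles $S\in\mathcal S$ satisfy $S\supset Q$ and $\sigma_S\ge\sigma_R$.
\item[(G2)] If $k^+\le N$, then $\sigma^{k^+,l'}>4\sigma^{k,l'}$ for all $l'\ge l$. If $l^+\le N$, then $\sigma^{k',l^+}>4\sigma^{k',l}$ for all $k'\ge\bar k$.
\item[(G3)] We have $n_1n_2\le\Theta$ and $n_3\le\Theta$. There are at most $(2eB)^n$ sequences $P_1\subset\dots\subset P_n\subset R$ in $\mathcal S$ with $z\in P_1$.
\end{enumerate}
Let $g(z)$ be the number of $R\in\mathcal S$ that contain $z$ and are not good there. The first three steps bound $\int g\sigma$, and the last two count the good rectangles.

\step{Step 1 (Failure of (G1))}
For a subfamily $\mathcal S'$, duality and Cairoli's inequality show that $F=\sum_{R\in\mathcal S'}\one_R$ satisfies $\|F\|_q^q\le(2q^2)^q\sum_{\mathcal S'}|R|$. Taking $q=4L$ and $T_0=2e^2q^2$, we get
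\[
\int_{\{F>T_0\}}F\lesssim e^{-4L}\sum_{R\in\mathcal S'}|R|.
\]
Let $G_R$ be the set of points of $R$ lying in more than $T_0$ rectangles $S\in\mathcal S$ with $\sigma_S\ge\sigma_R$. Apply the last bound to $\mathcal S'=\{S:\sigma_S>t\}$, multiply by $t$ and sum. This gives
\begin{equation}\label{eq:GR}
\sum_{R\in\mathcal S}\sigma_R|G_R|\lesssim e^{-4L}\sum_{R\in\mathcal S}\sigma(R).
\end{equation}

Condition (G1) holds unless $Q\subset G_R$. Let $I^+$ and $I^-$ be the intervals containing $x$ of generations $\bar k$ and $k^+-1$. As $x$ varies, the intervals $I^+$ partition $I$, and $I^+$ determines $I^-$. Put $G(I^-)=\{y:I^-\times\{y\}\subset G_R\}$. If $Q\subset G_R$, the vertical side $J^-$ of $Q$ lies in $G(I^-)$, and $\sigma_{I^+,J^-}\le e^L\sigma_{I^+,J}$. Covering by the maximal such $J^-$, we obtain
\[
\sigma(\{z\in I^+\times J:Q\subset G_R\})\le e^L\sigma(I^+\times J)\,\frac{|G(I^-)|}{|J|}.
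\]
So the intervals $I^+$ with $|G(I^-)|\le e^{-2L}|J|$ contribute at most $e^{-L}\sigma(R)$.

For the others, the union of the intervals $I^-$ has measure at most $e^{2L}|G_R|/|J|$, and $\sigma_{I^-,J}\le e^L\sigma_R$. They therefore contribute at most $e^{3L}\sigma_R|G_R|$. By \eqref{eq:GR}, the sum over $R$ is acceptable.

\step{Step 2 (Failure of (G2))}
Fix $I^+$ with $k^+\le N$. The maximal $J_1\subset J$ with $\sigma_{I^+,J_1}\le4\sigma_{I,J_1}$ satisfy
\[
\sum\sigma(I^+\times J_1)\le4|I^+||J|\sigma_R\le4e^{-L}\sigma(I^+\times J).
\]
The same argument applies, with the variables exchanged, in each rectangle of generation $(\bar k,l^+)$. So (G2) fails on a subset of $R$ of $\sigma$-measure at most $8e^{-L}\sigma(R)$.

\step{Step 3 (Failure of (G3))}
If $\mathcal C$ is a $K$-Carleson family, then \eqref{eq:embedding} and \eqref{eq:standing} give $\sum_{P\in\mathcal C,\,P\subset R_0}\sigma(P)\le KB\sigma(R_0)$ for all rectangles $R_0$. Iterate this $n$ times and use Chebyshev's inequality. Outside a subset of $R$ of $\sigma$-measure $e^{-n}\sigma(R)$, there are then at most $(eKB)^n$ sequences $z\in P_1\subset\dots\subset P_n\subset R$ in $\mathcal C$.

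We use this for three families. The first is $\mathcal S$. The second is the product of the families defining $n_1$ and $n_2$, for which $K\lesssim\ell^2$ and there are at least $(n_1n_2)^n/(n!)^2$ sequences. The third consists of the segments $\{x\}\times J_1$ counted by $n_3$, for which $K\lesssim\ell$ and there are at least $n_3^n/n!$ sequences. Thus (G3) fails on a set of $\sigma$-measure at most $3e^{-L}\sigma(R)$. The bound for $\int g\sigma$ is proved.

\step{Step 4 (Separating the windows)}
Fix $z$. Call the product of the two windows of a rectangle its \emph{box}. If the boxes of $R$ and $S$ meet, then $S$ contains the rectangle $Q$ attached to $R$. So we may use (G1) to choose greedily, in increasing order of $\sigma_R$, a fraction $\gtrsim L^{-2}$ of the good rectangles with pairwise disjoint boxes.

Since $\log\Theta\lesssim L$, a further fraction $\gtrsim L^{-1}$ of these have the same $n_1$ up to a factor $2$. Call this family $\mathcal T$ and let $T=\#\mathcal T$. It suffices to show that $T\lesssim BL^8$.

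We claim first that
\begin{equation}\label{eq:pierce}
\text{each integer lies in at most $\Theta$ horizontal windows of members of $\mathcal T$.}
\end{equation}
Indeed, the members in question have disjoint vertical windows. By (G2) with $k'=N$ and Lemma \ref{lem:tree}(b), each of these windows contains either $N$ or the generation of the parent of a member of $\mathcal M(\sigma_{x,\cdot})$ containing $y$. So their number is at most the value of $n_3$ for the one with least $l$.

Write $R\prec S$ if $k^+(R)\le k(S)$ and $l(S)<l(R)$. Next we claim that
\begin{equation}\label{eq:between}
\#\{S\in\mathcal T:R\prec S\prec\widetilde R\}\le2\Theta\qquad(R,\widetilde R\in\mathcal T).
\end{equation}
For such $S$ we have $k^+(S)\le k(\widetilde R)\le N$. Apply the first half of (G2) for $S$ with $l'=l(R)$. It shows that the horizontal window of $S$ meets a set of at most $n_1(R)$ integers determined by $R$. The second half, with $k'=k(\widetilde R)$, shows that the vertical window meets a set of at most $n_2(\widetilde R)$ integers determined by $\widetilde R$; here $N$ is included in the set. The boxes are disjoint, so the number of $S$ is at most $n_1(R)n_2(\widetilde R)\le2\Theta$.

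\step{Step 5 (Counting chains)}
Let $\eta=1/(16n^2)$. We may assume that $T\ge4\Theta/\eta^2$, since otherwise $T\lesssim BL^8$. By \eqref{eq:between} there are at most $2\Theta T^2$ triples $R\prec S\prec\widetilde R$. Hence at most $T/2$ members have both $\eta T$ predecessors and $\eta T$ successors. So some subfamily $\mathcal T_1$ with $\#\mathcal T_1\ge T/4$ contains at most $\eta T\#\mathcal T_1$ pairs related by $\prec$.

Two members with disjoint horizontal windows are either related by $\prec$ or nested. If two horizontal windows meet, one contains the first point of the other. By \eqref{eq:pierce}, at most $(\eta T+\Theta)\#\mathcal T_1\le8\eta(\#\mathcal T_1)^2$ unordered pairs in $\mathcal T_1$ are therefore not nested.

It follows that $n$ independent uniform choices from $\mathcal T_1$ are pairwise nested with probability at least $1/2$. Comparing with (G3),
\[
\frac{(T/4)^n}{2\,n!}\le T(2eB)^n .
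\]
As $\log B\lesssim n$, this gives $T\lesssim nB$, and the proposition follows.
\end{proof}

\begin{corollary}\label{cor:overlap}
Let $0\le h\le1$, $u=h\sigma$ and $0<\varepsilon\le1$. Then
\[
\int\sup\{u_R:z\in R,\ u_R\ge\varepsilon\sigma_R\}\,dz\lesssim B\Big(\ell+\log\frac1\varepsilon\Big)^{11}\int_{\{h\ge\varepsilon/2\}}h\sigma .
\]
\end{corollary}
\begin{proof}
It suffices to treat finitely many rectangles. We use the selection of C\'ordoba and Fefferman \cite{CF}. List the rectangles in decreasing order of $u_R$, and keep one if at least half of it is not covered by those already kept. The resulting family $\mathcal S$ is sparse.

For $s>0$ let $G_s$ be the union of the $R\in\mathcal S$ with $u_R>s$. Every listed rectangle with $u_R>s$ lies in $\{M\one_{G_s}\ge1/2\}$. By Cairoli's inequality, the left side is therefore at most $C\sum_{\mathcal S}u(R)$.

Let $h_1=h\one_{\{h\ge\varepsilon/2\}}$. For $R\in\mathcal S$ we have $u(R)\le2\int_Rh_1\sigma$ and $R\subset\{M^\sigma h_1\ge\varepsilon/2\}$. Lemma \ref{lem:crude}(a) and (c) give $\sum_{\mathcal S}\sigma(R)\le e^{C\ell}\varepsilon^{-2}\int h_1\sigma$. Now integrate the inequality of Proposition \ref{prop:overlap} against $h_1\sigma\le\sigma$, with $L=C\ell+2\log(1/\varepsilon)$.
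\end{proof}

\section{A mixed square and maximal function estimate}\label{sec:square}
Let $u$ be tame. Let $\mathcal D$ be a family of rectangles that contains all subrectangles of its members, and put $U(z)=\sup_{z\in R\in\mathcal D}u_R$. Define
\[
\delta(I',J)=\frac{(u_{I',J}-u_{I,J})^2}{\max\{u_{I',J},u_{I,J}\}}
\]
if the maximum is attained on a rectangle of $\mathcal D$, and $\delta(I',J)=0$ otherwise. The next estimate is in the spirit of Merryfield's lemma \cite{Merryfield}.

\begin{proposition}\label{prop:square}
We have
\[
\sum_{I'}|I'|\int_Y\sup_{J\ni y}\delta(I',J)\,dy\lesssim\ell^4\int U.
\]
The same holds with $X$ and $Y$ exchanged.
\end{proposition}
\begin{proof}
Choose $q\sim\ell$, $q\ge4$, with $u_R\le e^q\exp((\log u)_R)$, and let $V=u^{1/q}$. Then
\begin{equation}\label{eq:V}
V_R^q\le u_R\le(eV_R)^q,\qquad V_R\le e\exp((\log V)_R).
\end{equation}
For any interval $I$ put $\beta(I,Y)=0$ and
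\begin{gather*}
\beta(I,J')=\frac{|V_{I,J'}-V_{I,J}|}{V_{I,J'}+V_{I,J}},\\
\gamma(I,J)=\beta(I,J)^2+\sum_{J'\text{ child of }J}\frac{|J'|}{|J|}\beta(I,J')^2+\one_{\{J\text{ is a leaf}\}}.
\end{gather*}
The plan is to replace the supremum over $J$ by a sum against $\gamma$, and then to sum in $I'$ first.

\step{Step 1 (A Carleson property of $\gamma$)}
We claim that for every $G\subset X\times Y$,
\begin{equation}\label{eq:gamma}
\sum_J|J|\int_X\sup\{\gamma(I,J):x\in I,\ I\times J\subset G\}\,dx\lesssim|G|.
\end{equation}
By \eqref{eq:V}, the function $F=V_{\cdot,J'}+V_{\cdot,J}$ satisfies $((F^4)_I)^{1/4}\le eF_I$. H\"older's inequality then gives
\[
\beta(I,J')\le e\big((\beta(\cdot,J')^{4/3})_I\big)^{3/4}.
\]
By Doob's inequality on $L^{3/2}$, the left side of \eqref{eq:gamma} is at most
\[
C\int_X\sum_{J:\,\{x\}\times J\subset G}|J|\gamma(x,J)\,dx.
\]
For each $x$ the numbers $\gamma(x,J)$ are $C$-Carleson, by \eqref{eq:V} and Lemma \ref{lem:tree}(a). This proves the claim.

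\step{Step 2 (Removing the supremum)}
Fix $I'$, and let $(I^*,I^\circ)$ be $(I,I')$ or $(I',I)$. In this step we omit the first argument $I^*$ from $u$, $V$, $\beta$ and $\gamma$. Put
\[
\mathcal J=\{J:I^*\times J\in\mathcal D\},\qquad r_J=\big(1-u_{I^\circ,J}/u_J\big)_+ .
\]
Then $r$ is a submartingale for the measure $u_{I^*,y}\,dy$. Moreover, $\delta(I',J)$ is at most the sum of $u_Jr_J^2\one_{\mathcal J}(J)$ over the two choices of $I^*$. We show that
\begin{equation}\label{eq:remove}
\int\sup_{y\in J\in\mathcal J}u_Jr_J^2\,dy\lesssim q^3\sum_{J\in\mathcal J}|J|\,\gamma(J)\,u_Jr_J^2 .
\end{equation}

Let $\Gamma(J)$ be the sum of $\gamma$ over $J$ and its ancestors, and let $\xi$ be uniform on $[0,q^{-2})$. Call $J$ \emph{selected} if $(\Gamma(J)-\gamma(J),\Gamma(J)]$ meets $\xi+q^{-2}\mathbb Z$. This has probability at most $q^2\gamma(J)$, and leaves are always selected. The unselected members of $\mathcal J$ split into connected subtrees $\mathcal C$. Along each branch of such a subtree, the sum of $\gamma$ is at most $q^{-2}$.

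Let $J\in\mathcal C$. For a child $J'$ put $\rho=V_{J'}/V_J-1$. If $J'\in\mathcal C$, then $|\rho|\le3\beta(J')\le3/q$, and hence
\[
(1+\rho)^{2q}\le1+2q\rho+Cq^2\beta(J')^2.
\]
The right side is nonnegative for every child, because $\rho\ge-2\beta(J')$. Averaging over the children gives
\[
\sum_{J'\in\mathcal C}|J'|V_{J'}^{2q}\le|J|V_J^{2q}\exp(Cq^2\gamma(J)).
\]
Fix $J_1\in\mathcal C$ and let $u^*(y)=\sup\{u_J:y\in J\subset J_1,\ J\in\mathcal C\}$. The maximal inequality for nonnegative supermartingales, together with \eqref{eq:V}, gives
\[
|\{u^*>s\,u_{J_1}\}|\le|J_1|\min\{s^{-1},Ce^{2q}s^{-2}\},\qquad\text{and so}\qquad\int u^*\lesssim q\,|J_1|u_{J_1}.
\]

Apply this to the maximal $J_1\in\mathcal C$ with $r_{J_1}>t$, multiply by $t^2$, and sum over $t$. Let $\partial\mathcal C$ consist of the children of members of $\mathcal C$ that are not in $\mathcal C$. These are selected members of $\mathcal J$, and they partition the top interval of $\mathcal C$. By Doob's inequality for the measure $u_{I^*,y}\,dy$,
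\[
\int\sup_{y\in J\in\mathcal C}u_Jr_J^2\,dy\lesssim q\int\Big(\sup_{y\in J\in\mathcal C}r_J\Big)^2u_{I^*,y}\,dy\lesssim q\sum_{J\in\partial\mathcal C}|J|u_Jr_J^2 .
\]
Sum over $\mathcal C$, add the contribution of the selected intervals themselves, and average over $\xi$. This gives \eqref{eq:remove}.

\step{Step 3 (Summing in $I'$)}
We have $r_J^2\lesssim\varphi(u_{I',J}/u_{I,J})$ and $r_J\le1$. For fixed $J$, Lemma \ref{lem:tree}(a) and \eqref{eq:embedding} therefore apply, for either choice of $I^*$. They bound the left side of the proposition by
\[
Cq^4\sum_J|J|\int_X\sup\{u_{I,J}\gamma(I,J):x\in I,\ I\times J\in\mathcal D\}\,dx.
\]
Write $u_{I,J}=\int_0^\infty\one_{\{u_{I,J}>s\}}ds$, and apply \eqref{eq:gamma} with $G=\{U>s\}$. The proof is complete.
\end{proof}

\section{Weighted bounds for the maximal operator}\label{sec:upper}
\subsection{Estimate for a level set}
Let $0<h\le1$ and $u=h\sigma$. For a rectangle $R$ put
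\[
\theta_R=u_R/\sigma_R\le1,\qquad\chi_R=\min\{1,A\theta_R^{p-1}\},
\]
and define $j(R)\ge0$ by $2^{-j(R)-1}<\chi_R\le2^{-j(R)}$.

Fix $\lambda>0$ and put $\Lambda=A\lambda^{1-p}$. Call $R$ \emph{active} if $\lambda/2<u_R\le2\lambda$. By \eqref{eq:standing},
\begin{equation}\label{eq:active}
w_R\le2^{p-1}\Lambda\theta_R^{p-1}\le2^{p-1}\Lambda\chi_R\qquad\text{for active }R.
\end{equation}
For numbers $a_R\ge0$ we write
\[
\Sup a_R=\sum_{j\ge0}2^{-j}\sup\{a_R:R\text{ active},\ j(R)=j\},
\]
with a subscript to indicate which rectangles are allowed. Define
\begin{align*}
W&=\int\Sup_{R\ni z}1\,dz,\\
H_1&=\sum_{I'}|I'|\int_Y\Sup_{I\times J:\ J\ni y}\psi\Big(\frac{u_{I',J}-u_{I,J}}\lambda\Big)dy,\\
H_2&=\sum_{J'}|J'|\int_X\Sup_{I\times J:\ I\ni x}\psi\Big(\frac{u_{I,J'}-u_{I,J}}\lambda\Big)dx,\\
H_3&=\sum_{J'}|J'|\int_X\Sup_{I\times J':\ I\ni x}\Big(\frac{u_{I,J'}-u_{I,J}}\lambda\Big)_+^2dx .
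\end{align*}

\begin{proposition}\label{prop:level}
We have $w(\{\lambda<Mu\le2\lambda\})\lesssim\sqrt A\,\ell\,\Lambda\,(W+H_1+H_2+H_3)$.
\end{proposition}
\begin{proof}
We shall use the following remark. Fix $I$ and a function $v\ge0$ on $Y$. Suppose that $I\times J$ is active and $v_J\lesssim\Lambda\chi_{I\times J}$ whenever $a_J\ne0$. Splitting according to $j(I\times J)$, and covering level sets by maximal intervals, gives
\begin{equation}\label{eq:basic}
\int\Big(\sup_{J\ni y}a_J\Big)v(y)\,dy\lesssim\Lambda\int\Sup_{I\times J:\ J\ni y}a_J\,dy .
\end{equation}

Let $V_1$ be the union of the segments $I\times\{y\}$ for which some active $I\times J$ has $y\in J$ and $w_{I,y}\le4w_{I,J}$. Define $V_2$ in the same way with segments $\{x\}\times J$. Covering each line by maximal segments and using \eqref{eq:active}, we get
\begin{equation}\label{eq:Vi}
w(V_1)+w(V_2)\lesssim\Lambda W.
\end{equation}

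Put $\Phi_I(y)=\max_{J\ni y}u_{I,J}$ and $\mathcal K_y=\{I:\lambda/2<\Phi_I(y)\le2\lambda\}$. For $I\in\mathcal K_y$ fix an interval $J^*=J^*(I,y)$ attaining the maximum, so that $I\times J^*$ is active.

Let $C_0=8\cdot4^{p-1}$. We say that $J$ is \emph{heavy for $I'$}, and write $J\in\mathcal K(I')$, if $I\times J$ is active and $w_{I',J}>2^{p-1}C_0\Lambda\chi_{I\times J}$. By \eqref{eq:active}, this implies $w_{I',J}>2w_{I,J}$.

\step{Step 1 (The weight along rows)}
We claim that
\begin{equation}\label{eq:rows}
\iint\sup_{x\in I\in\mathcal K_y}w_{I,y}\,dx\,dy\lesssim A\Lambda W .
\end{equation}
Let $I\in\mathcal K_y$. At least three quarters of the points $x\in I$ satisfy $(x,y)\in V_2$. At least three quarters satisfy $\sigma(x,y)\le4\sigma_{I,y}$, and then $w(x,y)\ge4^{1-p}w_{I,y}/A$ by \eqref{eq:standing}. So for each $s>0$, the set where the integrand exceeds $s$ has measure at most $2|V_2\cap\{w>4^{1-p}s/A\}|$. Integrate in $s$ and use \eqref{eq:Vi}.

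\step{Step 2 (The weight on heavy intervals)}
We claim that
\begin{equation}\label{eq:cols}
\sum_{I'}|I'|\int\sup_{y\in J\in\mathcal K(I')}w_{I',J}\,dy\lesssim A\Lambda(W+H_1).
\end{equation}
Consider first the heavy $J$ with $w_{I',J}\le C_0Aw_{I,J}$. Comparing this with \eqref{eq:active} and the definition of heaviness forces $\chi_{I\times J}=1$. As $u\le\sigma$, we obtain
\[
2^{p-1}C_0\Lambda<w_{I',J}\le Au_{I',J}^{1-p},
\]
and so $u_{I',J}<\lambda/8$. Hence $\psi((u_{I',J}-u_{I,J})/\lambda)\gtrsim1$, and these intervals contribute $O(A\Lambda H_1)$.

For the other heavy intervals, fix $t\in2^{\mathbb Z}$. For each $I'$ take the maximal ones with $t<w_{I',J}\le2t$. Let $F(I',J)$ be the set of $(x,y)\in I'\times J$ such that
\[
w_{I,y}\le4w_{I,J},\qquad\sigma_{I_1,y}\le4\sigma_{I',J}\ \text{ whenever }x\in I_1\subset I' .
\]
By the inequalities of Chebyshev and Doob, $|F(I',J)|\ge|I'||J|/2$. On this set, \eqref{eq:standing} and $w_{I',J}>C_0Aw_{I,J}$ give
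\begin{equation}\label{eq:sep}
w_{I,y}<4^{1-p}t/A<w_{I_1,y}\qquad\text{whenever }x\in I_1\subset I'.
\end{equation}
A point cannot satisfy \eqref{eq:sep} for two different intervals $I'$, because the parent of the smaller one would be an admissible $I_1$ for the larger one. So for fixed $t$ the sets $F(I',J)$ are pairwise disjoint. They lie in $V_1\cap\{w>4^{1-p}t/A\}$. The remaining contribution to \eqref{eq:cols} is therefore at most
\[
C\sum_tt\,|V_1\cap\{w>4^{1-p}t/A\}|\lesssim A\,w(V_1)\lesssim A\Lambda W.
\]

\step{Step 3 (A pointwise inequality)}
Let $\kappa\ge1$. For fixed $y$ we use the notation of Lemma \ref{lem:mart}, with
\[
v=w(\cdot,y),\qquad\mathcal K=\mathcal K_y,\qquad m_{I'}=(u_{I,J^*}-u_{I',J^*})/\lambda.
\]
Let $b(I',y)$ be the supremum of $(u_{I,J}-u_{I',J})_+/\lambda$ over the $J\ni y$ that are not heavy for $I'$ and have $I\times J$ active.

Let $g(I',y)$ be the supremum of $(u_{I,J_2}-u_{I,\widehat{J_1}})_+/\lambda$ over all $y\in J_2\subset J_1$ such that every interval from $J_1$ down to $J_2$ is heavy for $I'$. Here $\widehat{J_1}$ is the parent of $J_1$, and we set $u_{I,\widehat Y}=0$.

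We claim that if $\lambda<Mu(x,y)\le2\lambda$ and $(x,y)\notin V_2$, then
\begin{equation}\label{eq:point}
\frac12\le O+\frac{\mathfrak n}\kappa+\kappa\sum_{I'\ni x}b(I',y)^2+\sum_{I'\ni x}g(I',y).
\end{equation}
Some $I_0\ni x$ has $\Phi_{I_0}(y)>\lambda$. The leaf $\{x\}$ is not in $\mathcal K_y$, since $(x,y)\notin V_2$. Descend from $I_0$ towards $x$ until the first interval outside $\mathcal K_y$. Along these steps, the numbers
\[
e_{I'}=\lambda^{-1}\big(\Phi_I(y)-\max\{\Phi_{I'}(y),\lambda/2\}\big)
\]
add up to at least $1/2$. We always have $e_{I'}\le m_{I'}$, so the non-exceptional steps contribute at most $O$.

For an exceptional step we use instead
\[
e_{I'}\le b(I',y)+g(I',y).
\]
To see this, let $J_0$ be the smallest interval containing $J^*$ that is not heavy for $I'$. If there is none, then $e_{I'}\le u_{I,J^*}/\lambda\le g$. Otherwise $u_{I,J^*}-u_{I,J_0}\le\lambda g$. Moreover, either $u_{I,J_0}\le\lambda/2$, or $I\times J_0$ is active and $u_{I,J_0}-\Phi_{I'}(y)\le\lambda b$.

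There are at most $\mathfrak n$ exceptional steps, and $b\le\kappa^{-1}+\kappa b^2$. This proves \eqref{eq:point}.

\step{Step 4 (Integration)}
We integrate \eqref{eq:point} against $w$. By Lemma \ref{lem:mart}, \eqref{eq:rows}, and \eqref{eq:basic} with $v=w_{I,\cdot}$, the first two terms give at most $C\kappa^{-1}A\Lambda W+C\kappa\Lambda H_1$. Since $b\le2$, the third gives at most $C\kappa\Lambda H_1$, by \eqref{eq:basic} with $v=w_{I',\cdot}$.

For the last term, fix $I'$ and apply Lemma \ref{lem:mart} on $Y$, with
\[
v=w_{I',\cdot},\qquad\mathcal K=\mathcal K(I'),\qquad\mu_{J'}=(u_{I,J'}-u_{I,J})/\lambda
\]
as the differences. Also put $\mu_Y=u_{I,Y}/\lambda$. Denote the resulting functions by $O'$ and $\mathfrak n'$. In the definition of $g$, separate the step that enters $J_1$ and the exceptional steps. Each of these ends in a heavy interval, so
\[
g(I',y)\le O'+\frac{2\mathfrak n'}\kappa+\kappa\sum_{y\in J\in\mathcal K(I')}(\mu_J)_+^2 .
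\]
By Lemma \ref{lem:mart} and \eqref{eq:cols}, the sum $\sum_{I'}|I'|\int g(I',y)w_{I',y}\,dy$ is at most a constant times
\begin{multline*}
\frac{A\Lambda}\kappa(W+H_1)+\kappa\sum_{J'}|J'|\sum_{I':\,J\in\mathcal K(I')}|I'|w_{I',J}\psi(\mu_{J'})\\
+\kappa\sum_J|J|\sum_{I':\,J\in\mathcal K(I')}|I'|w_{I',J}(\mu_J)_+^2 .
\end{multline*}

The numbers $\mu$ depend on $I'$ only through its parent $I$. For heavy $J$ we have $w_{I',J}\lesssim w_{I,J}\varphi(w_{I',J}/w_{I,J})$. So Lemma \ref{lem:tree}(a), \eqref{eq:embedding} and \eqref{eq:active} give, for fixed $J$ and any $a_I\ge0$,
\[
\sum_{I':\,J\in\mathcal K(I')}|I'|w_{I',J}\,a_I\lesssim\ell\Lambda\int\Sup_{I\times J:\ I\ni x}a_I\,dx .
\]
The two double sums are therefore at most $C\ell\Lambda H_2$ and $C\ell\Lambda(H_3+W)$, where $W$ accounts for $J=Y$. Adding \eqref{eq:Vi}, we conclude that
\[
w(\{\lambda<Mu\le2\lambda\})\lesssim\Big(\frac A\kappa+\kappa\ell\Big)\Lambda(W+H_1+H_2+H_3).
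\]
It remains to take $\kappa=\sqrt A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
We first treat characteristic functions.

\step{Step 1 (A restricted estimate)}
We show that for every nonempty set $E$,
\begin{equation}\label{eq:restricted}
\int M(\sigma\one_E)^pw\lesssim A^{3/2}B\ell^{17}\sigma(E).
\end{equation}
Let $s=1+1/\ell$, and let $D=e^{C\ell}$ bound $\|M^\sigma\|_{L^s(\sigma)}$, as in Lemma \ref{lem:crude}(a). We use the iteration of Rubio de Francia \cite{RdF}, and put
\[
h=\frac12\sum_{i\ge0}(2D)^{-i}(M^\sigma)^i\one_E.
\]
Then $\frac12\one_E\le h\le1$, $h>0$, $\int h^s\sigma\le\sigma(E)$ and $M^\sigma h\le2Dh$. The last property shows that $u=h\sigma$ is tame, and that $\theta_P\ge\theta_R/(2D)$ for $P\subset R$.

Let $\mathcal D_j$ consist of all subrectangles of rectangles $R$ with $j(R)=j$. Let $U_j$ and $\delta_j$ be the associated quantities from Section \ref{sec:square}. On $\mathcal D_j$ we have $\theta_P\ge\varepsilon_j:=e^{-C\ell}2^{-j/(p-1)}$. Since $\ell\ge2/(p-1)$, Corollary \ref{cor:overlap} gives
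\[
\int U_j\lesssim B(\ell+j)^{11}(2/\varepsilon_j)^{1/\ell}\int h^s\sigma\lesssim B(\ell+j)^{11}2^{j/2}\sigma(E).
\]

Multiply the estimate of Proposition \ref{prop:level} by $\lambda^p$ and sum over $\lambda$. Clearly $\sum_\lambda\lambda W\lesssim\sum_j2^{-j}\int U_j$. If $I\times J$ is active and $j(I\times J)=j$, then both $I\times J$ and $I'\times J$ are in $\mathcal D_j$, and
\[
\lambda\,\psi\big((u_{I',J}-u_{I,J})/\lambda\big)\lesssim\delta_j(I',J).
\]
So Lemma \ref{lem:tree}(c), applied to $u_{I,\cdot}$, and Proposition \ref{prop:square} give
\[
\sum_\lambda\lambda H_1\lesssim\ell^5\sum_j2^{-j}\int U_j.
\]
The same bound holds for $H_2$ by symmetry. It also holds for $H_3$, since there the active rectangle is the one with the larger average. Altogether
\[
\int(Mu)^pw\lesssim A^{3/2}\ell^6\sum_j2^{-j}\int U_j\lesssim A^{3/2}B\ell^{17}\sigma(E),
\]
which proves \eqref{eq:restricted}.

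\step{Step 2 (General functions)}
Now let $h\ge0$ be arbitrary. Put $r=(1+p)/2$, $H=(M^\sigma h^r)^{1/r}$ and $E_i=\{2^{i-1}<h\le2^i\}$. Let $0<\eta<1$. Given $R$ on which $h$ does not vanish identically, let $a^r=(h^r\sigma)_R/\sigma_R$, so that $a\le H$ on $R$. We have
\[
h\le\eta a+\eta a^{1-r}h^r+h\one_{\{\eta a<h\le\eta^{-1/(r-1)}a\}},
\]
and the last set meets $O(\log(e/\eta))$ of the sets $E_i$. Multiplying by $\sigma$ and averaging over $R$ gives
\[
M(h\sigma)\le2\eta M(H\sigma)+C\log(e/\eta)\sup_i2^iM(\sigma\one_{E_i}).
\]
By Lemma \ref{lem:crude}, $\|M(H\sigma)\|_{L^p(w)}\le e^{C\ell}\|h\|_{L^p(\sigma)}$. Take $\eta=e^{-C\ell}$ and sum \eqref{eq:restricted} over $i$. This gives $\|M\|_{L^p(w)}\lesssim\ell(A^{3/2}B\ell^{17})^{1/p}$, which implies the first inequality of the theorem. The second follows from Lemma \ref{lem:crude}(c).

\step{Step 3 ($A_1$ weights)}
We return to the original filtrations. If $w\in A_1$, then $[w]_{A_p}\le[w]_{A_1}$, and on every rectangle $R$ we have $\sigma\le[w]_{A_1}^{1/(p-1)}\sigma_R$. For $s'=2+\log[w]_{A_1}$, the inequalities of H\"older and Cairoli give
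\[
\int_RM(\sigma\one_R)\le(s')^2|R|^{1/s'}\|\sigma\one_R\|_s\lesssim(s')^2\sigma(R).
\]
Thus $[\sigma]_{A_\infty}\lesssim\log^2(e[w]_{A_1})$, and the last assertion follows from the first.
\end{proof}

\section{Sharpness of the exponents}\label{sec:lower}
\subsection{A quilt}
Carleson \cite{Carleson} constructed families of rectangles whose total area is much larger than the area of their union, although no single rectangle detects this; see also \cite{Tao}. Such families lead to two-weight counterexamples on the bi-tree \cite{HPV,MPV}. We need a version that also controls the tails forced on a single weight by the $A_p$ condition.

Let $K\ge2$, and take a complete binary tree of depth $K$. To each vertex $a$ other than the root attach two independent fair bits $x_a$ and $y_a$, and the \emph{coin} $\xi_a=x_a+y_a\bmod2$. The first filtration reveals the bits $x_a$ one at a time, in depth-first order from left to right, with parents before children. The second reveals the bits $y_a$ in depth-first order from right to left. On a rectangle, a coin is \emph{known} if both of its bits have been revealed. The other coins are conditionally independent and fair.

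For a leaf $k$, let $s_k$ be the length of the initial run of coins equal to $1$ on the path from the root to $k$. Put
\[
R_k=\{s_k=K\},\qquad h_k=2^{s_k-K},\qquad E=\bigcup_kR_k,\qquad\tau=|E|.
\]
Then $\sum_k|R_k|=1$. The probability $q_i$ that some path begins with $i$ ones satisfies $q_0=1$ and $q_{i+1}=q_i-q_i^2/4$. So $1/q_{i+1}=1/q_i+1/(4-q_i)$, and
\begin{equation}\label{eq:tau}
1+K/4\le1/\tau\le1+K/3 .
\end{equation}

Given a rectangle, call a leaf \emph{pending} in a variable if no vertex after it has been revealed in that variable. A computation of the same kind as (a) below appears in \cite[\S20.2]{Strips}.

\begin{lemma}\label{lem:quilt}
For every rectangle $R$ the following hold.
\begin{enumerate}[\rm(a)]
\item The sum of $(\one_{R_k})_R$ over the leaves pending in both variables is at most $1$.
\item For either variable, the sum of $(h_k)_R$ over the leaves pending in it is at most $(K+1)^2$.
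\item For every leaf, $(\one_{R_k})_R\le\min_Rh_k$ and $(h_k)_R\le(K+1)\min_Rh_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the last vertices revealed in the two variables, or the root if there is none. Let their lowest common ancestor $c$ have depth $j$. Every leaf pending in both variables lies below $c$. A vertex on its path whose coin is known is a common ancestor of $a$ and $b$. So there are at most $2^{K-j}$ such leaves, and each has $K-j$ unknown coins on its path. This proves (a).

Next, for any $0\le j\le K$,
\[
h_k\le\sum_{i=j}^K2^{i-K}\,\one\{\text{the coins at depths }j+1,\dots,i\text{ on the path to $k$ equal }1\}.
\]
So $(h_k)_R\le(K+1)2^{j-K}$ if the coins below depth $j$ on this path are unknown.

The leaves pending in the second variable lie in at most $K+1$ subtrees. These are rooted at $b$ and at the left siblings of the vertices on the path to $b$. No coin strictly below these roots is known, so each subtree contributes at most $K+1$. This proves (b).

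The known coins on a path form an initial segment, of length $j$ say. If one of them is $0$, then $h_k$ is constant on $R$ and $R$ misses $R_k$. Otherwise $\min_Rh_k=2^{j-K}=(\one_{R_k})_R$. This proves (c).
\end{proof}

\subsection{The filtrations and the weight}
Take $n$ independent copies of the quilt, with sets $E_1,\dots,E_n$. Both filtrations reveal the copies one after another, in the same order. Let $\Pi$ be the set of all leaves of all copies.

In each variable, immediately after the bit of each $k\in\Pi$, we reveal a further independent \emph{exit bit}, which equals $1$ with probability $\nu$. Here $\nu=2^{-d}$ is chosen last and is as small as needed. Let $\alpha(x)$ be the first leaf whose exit bit in $x$ equals $1$, and let $\alpha(x)=*$ if there is none. Define $\beta(y)$ likewise. For small $\nu$,
\[
\nu/2\le|\{\alpha=k\}|\le\nu,\qquad|\{\alpha=*\}|\ge1/2,
\]
and the same holds for $\beta$.

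Reading the bits as binary digits identifies each filtration with the dyadic one on $[0,1)$, for a measure with piecewise constant density. Alternatively, each generation of dyadic cubes in $[0,1)^d$ supplies $d$ fair bits for Lebesgue measure. One of them can serve as a fair bit, and their product as an exit bit. So the construction is available in both settings of Theorem \ref{thm:lower}.

Let $w_0>0$ be a function of the coins, and let $t_1,\dots,t_n\in(0,1]$. For a leaf $k$ of the $m$-th copy write $t(k)=t_m$. Put
\[
\Omega_*=\{\alpha=\beta=*\},\qquad Z_k=R_k\cap\{\alpha=\beta=k\},
\]
and define
\[
w=\begin{cases}
w_0&\text{on }\Omega_*,\\
\nu^{-1}t(k)h_k&\text{where }(\alpha,\beta)=(*,k)\text{ or }(k,*),\\
\nu^{-1}+\nu^{-2}K^2\sum_kt(k)\one_{Z_k}&\text{where }\alpha\ne*\text{ and }\beta\ne*.
\end{cases}
\]
For small $\nu$ we have $w\ge w_0$ everywhere.

Call a rectangle \emph{ordinary} if all of its revealed exit bits equal $0$. Its \emph{index} is the first $i$ such that the $i$-th copy, exit bits included, is not fully revealed in both variables. If there is no such copy, the index is $n$.

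\begin{lemma}\label{lem:weight}
Let $\nu$ be sufficiently small. If $R$ is ordinary and has index $i$, then
\[
w_R\le(w_0)_R+CK^2\sum_{m\ge i}t_m .
\]
For every other rectangle, $w_R\le2K^2\min_Rw$.
\end{lemma}
\begin{proof}
On an ordinary rectangle, $\alpha=k$ has conditional probability at most $\nu$. This probability is $0$ unless $k$ is pending in the first variable and belongs to a copy $m\ge i$. The same holds for $\beta$. The exit bits are independent of the coins, so Lemma \ref{lem:quilt}(a) and (b), applied to each copy, give
\[
w_R\le(w_0)_R+\big(2(K+1)^2+K^2\big)\sum_{m\ge i}t_m+\nu(\#\Pi)^2 .
\]
The last term is at most $t_n$ for small $\nu$.

Suppose next that $\beta=k$ has been revealed on $R$, while all revealed exit bits of $x$ equal $0$. Then $w\ge\nu^{-1}t(k)h_k$ on $R$, and
\[
w_R\le\nu^{-1}t(k)\big((h_k)_R+K^2(\one_{R_k})_R\big)+\#\Pi .
\]
For small $\nu$, Lemma \ref{lem:quilt}(c) bounds this by $(K^2+K+2)\min_Rw$. The symmetric case is the same. Finally, if both variables have revealed an exit bit equal to $1$, then $w$ is constant on $R$.
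\end{proof}

For $z\in Z_k$, let $R(z)$ be the rectangle through $z$ at the moment just before the exit bit of $k$ is revealed, in both variables. It is ordinary and is contained in $R_k$. Its index is the number of the copy containing $k$. On $R(z)$, the event $\Omega_*$ is independent of the coins and has conditional probability at least $1/4$.

\subsection{Proof of Theorem \ref{thm:lower}}
\begin{proof}
We begin with the two simpler parts.

\step{Parts (b) and (c)}
Take $n=1$, $w_0=1$, $t_1=1$ and $f=\one_{E\cap\Omega_*}$. Lemma \ref{lem:weight} gives $[w]_{A_1}\lesssim K^2$. Averaging over $R(z)$ shows that $Mf\ge1/4$ on each $Z_k$. Moreover, $\sum_k|Z_k|\ge\nu^2/4$. By \eqref{eq:tau},
\[
w(\{Mf\ge1/4\})\ge K^2/4,\qquad\int f^pw\le\tau\lesssim1/K.
\]
Choosing $K\sim\sqrt A$ proves (b).

For (c) let $v=\nu^{-2}\sum_k\one_{Z_k}$. Every rectangle meeting $\Omega_*$ is ordinary, so $Mv\le1$ on $\Omega_*$ by Lemma \ref{lem:quilt}(a). Thus $0<\int f^pMv\le\tau$, whereas $v(\{Mf\ge1/4\})\ge1/4$. It remains to take $K$ large.

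\step{Part (a)}
Let $M_0$ be the maximal operator of one quilt, without exit bits. It maps functions of the coins to functions of the coins. Let $s'=2+\log K$ and
\[
\omega=\sum_{i\ge0}\big(2(s')^2\big)^{-i}M_0^i\one_E .
\]
Then $\omega>0$. By Cairoli's inequality and \eqref{eq:tau},
\[
\one_E\le\omega\le2,\qquad M_0\omega\le2(s')^2\omega,\qquad\tau\le\E\omega\le2\tau^{1/s}\lesssim\tau .
\]
Let $\omega_m$ be this function for the $m$-th copy. Put $G_m=E_1\cap\dots\cap E_m$, with $G_0$ the whole space, and
\[
g=\frac1n\sum_{m=1}^ng_m,\qquad g_m=\tau^{-m}\one_{G_{m-1}}\omega_m .
\]
Then $g>0$ and $\E g\lesssim1$. On a rectangle $R$ of index $i$, all coins of the earlier copies are known, and no coin of the later copies is known. Hence, on $R$,
\begin{equation}\label{eq:gR}
g_R=\frac1n\sum_{m<i}g_m+\tau^{-i}\one_{G_{i-1}}\Big(\frac{(\omega_i)_R}n+\frac{n-i}n\cdot\frac{\E\omega}\tau\,(\one_{E_i})_R\Big).
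\end{equation}
Since $(\one_{E_i})_R\le(\omega_i)_R\le2(s')^2\min_R\omega_i$, it follows that
\[
g_R\lesssim\tau^{-i},\qquad g_R\lesssim n(\log K)^2\min_Rg .
\]

Now take
\[
w_0=g^{1-p},\qquad t_m=\tau^{m(p-1)},\qquad n=\big\lceil K^{2/(p-1)}(\log K)^{-2}\big\rceil,
\]
with $K$ so large that $n\ge2$. Since $w\ge w_0$, we have $\sigma\le g$. For an ordinary rectangle of index $i$, Lemma \ref{lem:weight} gives
\[
w_R\,\sigma_R^{p-1}\lesssim\big(n(\log K)^2\big)^{p-1}+K^2\tau^{i(p-1)}g_R^{p-1}\lesssim K^2 .
\]
For the other rectangles it gives $w_R\,\sigma_R^{p-1}\le2K^2$. So $[w]_{A_p}\lesssim K^2$.

Let $f=g\one_{\Omega_*}$. Then $\int f^pw\le\E g\lesssim1$. Let $k$ be a leaf of the $m$-th copy, where $m\le n/2$. Applying \eqref{eq:gR} to $R(z)$ shows that $Mf\ge\tau^{-m}/8$ on $Z_k\cap G_{m-1}$. Also
\[
w(Z_k\cap G_{m-1})\ge\tfrac14K^2\,\tau^{m(p-1)}\,2^{-K}\tau^{m-1}.
\]
The sets $Z_k$ are disjoint, and each copy has $2^K$ leaves. Therefore
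\[
\int(Mf)^pw\gtrsim\sum_{m\le n/2}\frac{K^2}\tau\gtrsim nK^3\ge\frac{K^{3+\frac2{p-1}}}{(\log K)^2}.
\]
Choosing $K\sim\sqrt A$ proves (a), and with it Theorem \ref{thm:lower}.
\end{proof}

\end{document}
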